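\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,url}

\newcommand{\pcr}[1]{\operatorname{cr}_P(#1)}
\newcommand{\real}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Straight-line drawings in the projective plane]{Straight-line drawings of complete graphs in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkies showed that joining $n$ uniformly random points of the projective plane by shortest paths gives $n^4/(8\pi^2)+O(n^3)$ crossings on average. Arroyo, McQuillan, Richter, Salazar, and Sullivan proved that the leading constant is not optimal, by enumerating nine types of crossings in a family of topological drawings. We give a short proof of their theorem. We place the vertices at random on two concentric circles and draw the edges along straight lines. The count then reduces to four elementary probabilities: $1/3$, $1/6$, $1/8$, and $1/8$.
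\end{abstract}

\maketitle

\section{Introduction}

According to Hill's conjecture~\cite{HararyHill}, a proof of which was announced in 2026 (see~\cite{Balko,OpenAI}), the least number of crossings in a drawing of $K_n$ in the sphere is $n^4/64+O(n^3)$. By a theorem of Moon~\cite{Moon}, uniformly random points joined by shortest paths attain the same leading term. This note is about the failure of the corresponding statement in the projective plane $P$.

\subsection{Earlier drawings of $K_n$ in the projective plane}

Write $\pcr{K_n}$ for the crossing number of $K_n$ in $P$. The ratio $\pcr{K_n}/\binom n4$ is at most $1$, and averaging over vertex deletions shows that it is non-decreasing. Hence we may define
\[
c_P:=\lim_{n\to\infty}\frac{\pcr{K_n}}{n^4}.
\]
A construction of Koman~\cite{Koman} gives $c_P\le 13/1024$. Elkies~\cite{Elkies} carried Moon's model over to $P$, obtained the slightly better bound $c_P\le 1/(8\pi^2)$, and asked whether it is tight. Arroyo, McQuillan, Richter, Salazar, and Sullivan~\cite{AMRSS} showed that it is not. They introduced two parameters into Koman's construction, and counted exactly the nine types of crossings that occur among its five classes of edges.

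\subsection{The main result}

We give a simpler, self-contained proof of their theorem.

\begin{theorem}[\cite{AMRSS}]\label{thm:main}
\[
c_P<\frac{1}{8\pi^2}.
\]
\end{theorem}

Several ingredients come from earlier work. The use of random vertices goes back to Moon and Elkies. Our layout on two circles is modelled on Koman's drawings, as described in~\cite{AMRSS}. The idea of putting different numbers of vertices on the two circles appears, without the calculations, in~\cite[Section~5]{AMRSS}. What we add is a version of this layout in which every edge is straight. A single rule then describes all the edges, and the crossings can be counted by symmetry instead of by enumeration.

\subsection{Structure of this paper}

Section~\ref{sec:drawings} defines the drawings. In Section~\ref{sec:proof} we state the probability that two edges cross and deduce Theorem~\ref{thm:main}. That probability is computed in Section~\ref{sec:count}. Section~\ref{sec:remarks} contains two remarks that are not needed for the theorem.

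\section{The drawings $D(p,R,n)$ of $K_n$}\label{sec:drawings}

We regard $P$ as $\real^2$ together with a line at infinity. Two points of $\real^2$ cut the projective line through them into two arcs. The \emph{inner} arc is the usual segment, and the \emph{outer} arc is the one that passes through infinity.

Let $U$ and $V$ be the circles of radii $1$ and $R>1$ centred at the origin. Let $0<p<1$ and $q:=1-p$. Choose independent uniformly random unit vectors $a_1,\ldots,a_n$. Independently for each $i$, place vertex $i$ at $a_i\in U$ with probability $p$, and at $Ra_i\in V$ with probability $q$. The random drawing $D(p,R,n)$ is given by the following rule (see Figure~\ref{fig:model}).

\medskip
\noindent{\bf The edges.} {\sl The edge $ij$ is the inner arc if both its ends are on $U$, or if $a_i\cdot a_j>0$. Otherwise it is the outer arc.}
\medskip

Almost surely no three vertices are collinear. Thus no edge passes through a vertex, adjacent edges do not cross, and any other two edges cross at most once. We count crossings by pairs of edges, since multiple crossing points can be separated by a small perturbation.

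\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray] (0,0) circle (0.5);
\draw[gray] (0,0) circle (2);
\node at (55:0.8) {$U$};
\node at (20:2.3) {$V$};
\draw[thick] (100:0.5)--(210:0.5);
\draw[thick] (20:0.5)--(-10:2);
\draw[thick] (150:2)--(220:2);
\draw[thick,dashed,->] (260:0.5)--(0.450,-2.626);
\draw[thick,dashed,->] (110:2)--(-0.843,2.509);
\draw[thick,dashed,->] (50:2)--(1.325,2.431);
\draw[thick,dashed,->] (-55:2)--(1.108,-2.537);
\foreach \t in {100,210,20,260} \fill (\t:0.5) circle (1.8pt);
\foreach \t in {-10,150,220,110,50,-55} \fill (\t:2) circle (1.8pt);
\begin{scope}[xshift=5.5cm]
\draw[gray] (0,0) circle (1);
\node at (180:1.3) {$U$};
\draw[thick,dotted] (110:1)--(35:1);
\draw[thick,dotted] (235:1)--(-20:1);
\draw[thick,->] (35:1)--(3,-0.113);
\draw[thick,->] (-20:1)--(3,0.307);
\fill (35:1) circle (1.8pt);
\fill (-20:1) circle (1.8pt);
\node at (40:1.3) {$a$};
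\node at (110:1.3) {$a'$};
\end{scope}
\end{tikzpicture}
\caption{Left: three inner edges (solid) and two outer edges (dashed). Right: as $R\to\infty$, edges between $U$ and $V$ become rays that extend chords of $U$.}
\label{fig:model}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\chi(p,R)$ be the probability that two given non-adjacent edges cross in $D(p,R,n)$. It does not depend on $n$ or on the choice of the edges.

\begin{claim}\label{cla:prob}
As $R\to\infty$, the probability $\chi(p,R)$ tends to
\[
f(p):=\frac13\,p^4+\frac23\,p^2q^2+\frac12\,pq^3+\frac18\,q^4 .
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expected number of crossings in $D(p,R,n)$ is $3\binom n4\chi(p,R)$. Hence $8c_P\le\chi(p,R)$ for every $R$, and so $8c_P\le f(p)$ by Claim~\ref{cla:prob}. Taking $p=8/15$, we get
\[
8c_P\le f\Bigl(\frac{8}{15}\Bigr)=\frac{547}{5400}<\frac{1}{9.87}<\frac1{\pi^2}.\qedhere
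\]
\end{proof}

\section{Proof of Claim~\ref{cla:prob}: the probability that two edges cross}\label{sec:count}

An edge has \emph{type} $UU$, $UV$, or $VV$, according to the circles that contain its ends. Conditioned on the types of two non-adjacent edges, the following hold in the limit $R\to\infty$.

\medskip
\noindent (A) {\sl A $UU$-edge crosses another $UU$-edge with probability $1/3$, and an edge of a different type with probability $0$.}

\smallskip
\noindent (B) {\sl Two $UV$-edges cross with probability $1/6$.}

\smallskip
\noindent (C) {\sl A $UV$-edge and a $VV$-edge cross with probability $1/8$.}

\smallskip
\noindent (D) {\sl Two $VV$-edges cross with probability $1/8$.}

\begin{proof}[Proof of Claim~\ref{cla:prob}]
The two edges independently have types $UU$, $UV$, $VV$ with probabilities $p^2$, $2pq$, $q^2$. By (A)--(D), $\chi(p,R)$ tends to
\[
\frac13\,(p^2)^2+\frac16\,(2pq)^2+2\cdot\frac18\,(2pq)\,q^2+\frac18\,(q^2)^2=f(p).\qedhere
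\]
\end{proof}

To prove (A)--(D), we fix the unit vectors and let $R$ grow. The $UV$-edge from $a$ to $Rb$ converges in $P$ to the ray from $a$ with direction $b$ if $a\cdot b>0$, and with direction $-b$ if $a\cdot b<0$. In both cases, \emph{the limit is the ray from $a$ that is parallel to $b$ and points out of $U$}.

Whenever we replace two edges by their limits below, almost surely neither limiting arc has an end on the line of the other. So for all large $R$ the edges cross if and only if their limits do, and the probabilities converge by bounded convergence.

\begin{proof}[Proof of (A)]
Exactly one of the three ways to pair four points of a circle gives crossing chords, so two $UU$-edges cross with probability $1/3$. The open disk bounded by $U$ is avoided by the limit of every $UV$-edge, and also by every $VV$-edge once $R>\sqrt2$.
\end{proof}

\begin{proof}[Proof of (B)]
The line through $a$ parallel to $b$ meets $U$ in a second point $a'$. By the inscribed angle theorem, $a'$ is uniform on $U$ and independent of $a$. So the two limiting rays are obtained by taking two chords with independent uniform ends, and extending each beyond an end chosen by a fair coin (Figure~\ref{fig:model}).

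If the chords cross, then the rays do not. Otherwise, which by (A) has probability $2/3$, the two lines meet outside $U$, and each ray independently contains the meeting point with probability $1/2$. This gives $\frac23\cdot\frac14=\frac16$.
\end{proof}

\begin{proof}[Proof of (C)]
Scale the picture by $1/R$, so that the $VV$-edge $e$ stays fixed. The $UV$-edge now joins $a/R$ to $b$. It converges to one of the two arcs between $0$ and $b$, chosen by the sign of $a\cdot b$. This sign is a fair coin, independent of $b$ and $e$. So the probability we want is half the probability that the whole line through $0$ and $b$ meets $e$.

Let $\pi s$ be the central angle between the ends of $e$, so that $s$ is uniform in $[0,1]$. A proportion $s$ of the lines through $0$ meet the inner arc between these ends, and the others meet the outer arc. Since $e$ is inner exactly when $s<1/2$, the proportion that meet $e$ is $\min(s,1-s)$, which has mean $1/4$. This gives $\frac12\cdot\frac14=\frac18$.
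\end{proof}

\begin{proof}[Proof of (D)]
If two chords of a circle have central angles $\pi s$ and $\pi t$, where $s,t\in[0,1]$, and are rotated independently and uniformly, then
\begin{equation}\label{eq:min}
\Pr(\text{the chords cross})=\min(s,t).
\end{equation}
Indeed, each end of the longer chord falls in the minor arc cut off by the shorter one with probability $\min(s,t)/2$, and these two events are disjoint.

Two $VV$-edges cross exactly when both are inner and the chords joining their ends cross, or both are outer and these chords do not cross. The central angles are $\pi s,\pi t$ in the first case and $\pi(s+\frac12),\pi(t+\frac12)$ in the second, where $0\le s,t\le\frac12$. By~\eqref{eq:min}, the probability is
\[
\int_0^{1/2}\!\!\int_0^{1/2}\Bigl(\min(s,t)+1-\min\bigl(s+\tfrac12,\,t+\tfrac12\bigr)\Bigr)\,ds\,dt .
\]
The integrand is identically $1/2$, so the integral is $1/8$.
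\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Drawings by shortest paths}

Identify $x\in\real^2$ with the line in $\real^3$ spanned by $(x,1)$, and give $P$ its round metric. The shortest path from $x$ to $y$ is then the inner arc if $1+x\cdot y>0$, and the outer arc if $1+x\cdot y<0$. For each edge, this agrees with our rule with probability tending to $1$ as $R\to\infty$. Hence Claim~\ref{cla:prob} also holds when all edges are shortest paths.

Thus Elkies's bound can be beaten by changing nothing in his model but the distribution of the vertices. It suffices to put $8/15$ of the mass on the parallel at latitude $45^\circ$, and the rest on a parallel just north of the equator.

\subsection{A better constant}

The proof above gives $c_P\le 547/43200\approx 0.012662$, while the proof in~\cite{AMRSS} gives $c_P<0.0126$. The latter estimate also follows from our model, if we imitate the parameter $\alpha$ of~\cite{AMRSS}.

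Take $p=1/2$, for which $f(p)/8=13/1024$ is Koman's constant, and fix $\sigma\in(0,1)$. For a $UV$-edge from $a$ to $Rb$, write the angle between $a$ and $b$ as $(1+s)\pi/2$, so that $s$ is uniform in $[-1,1]$. Switch this edge from outer to inner if $0<s<\sigma$. Its limiting ray is then reversed, and begins with the chord $aa'$, whose central angle is $\pi s$. Outside $U$, each ray still extends its chord beyond an end chosen by a fair coin, so (B) remains valid for the crossings outside $U$. Only two contributions change.

First, in the limit, an edge contains a chord of $U$ with central angle greater than $\pi x$ with probability $g(x)=\frac14(1-x)+\frac14\max(\sigma-x,0)$. By~\eqref{eq:min}, two edges cross inside $U$ with probability $\int_0^1 g(x)^2\,dx=\frac1{16}\bigl(\frac13+\sigma^2\bigr)$. This is an increase of $\sigma^2/16$.

Second, in the proof of (C), the inner arc from $0$ to $b$ can meet $e$ only if $e$ is inner, and so it meets $e$ with probability $\frac12\cdot\frac18=\frac1{16}$. The outer arc therefore meets $e$ with probability $\frac14-\frac1{16}=\frac3{16}$. We switched a proportion $\sigma/2$ of the $UV$-edges, so the probability in (C), which has weight $4pq^3=1/4$, drops by $\sigma/16$.

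Altogether $8c_P\le\frac{13}{128}+\frac{\sigma^2}{16}-\frac{\sigma}{64}$, and $\sigma=1/8$ gives
\[
c_P\le\frac{103}{8192}<0.012574 .
\]
The still smaller bound $c_P<0.012547$ is reported without proof in~\cite[Section~5.2]{AMRSS}.

\end{document}
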